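# Efficiency and strategy-proofness with many agents: public goods and risk sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the production of a public good from a private good when preferences are continuous, strictly monotone, and strictly convex. For any number of agents and any continuously differentiable convex cost, every efficient and strategy-proof rule is dictatorial. The rule is not assumed to be continuous, non-bossy, symmetric, or individually rational. The proof uses *staircase preferences* and the Halpern–Läuchli partition theorem to find a region where an arbitrary rule must behave like a budget-balanced Groves mechanism. The same method characterizes efficient and strategy-proof sharing of aggregate risk among any number of expected utility maximizers.

## 1 Introduction

Samuelson (1954) derived the condition for efficient provision of a public good and argued that people would not reveal the preferences on which it depends. Since Hurwicz (1972), this objection has been posed as a question: which rules are both Pareto efficient and strategy-proof? A dictatorship has both properties. To our knowledge, it has remained open whether any other rule does in the textbook economy with one private good, one public good, monotone convex preferences, and three or more agents.

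The known theorems stop short of this question in three ways.

1. *Two agents.* Schummer (1999) obtained dictatorship for two agents with linear preferences.
2. *Additional axioms.* Results for many agents impose individual rationality, symmetry, or non-bossiness (Saijo, 1991; Serizawa, 1996, 1999), or differentiability of the rule (Satterthwaite and Sonnenschein, 1981; Corchón and Rueda-Llano, 2008).
3. *Other domains.* Walker (1980) and Hurwicz and Walker (1990) work with utility that is quasi-linear in the private good. Moreno and Moscoso (2013) admit preferences that are not monotone in the public good.

We remove the three restrictions together. Theorem 1 states that efficiency and strategy-proofness alone force dictatorship.

The obstacle with many agents is that a bystander may absorb the surplus created by the others' incentive payments. Her consumption may be arbitrarily small, and her identity may change discontinuously with the reports. We meet this obstacle with a family of preferences that admit transferable utility on long intervals of consumption, at every scale. A partition theorem then yields a fixed box of parameters containing arbitrarily fine grids on which each agent either consumes almost nothing or stays in one such interval (Proposition 1). On these grids the rule is asymptotically a budget-balanced Groves mechanism, which is impossible (Lemmas 4 and 5).

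The method also applies to risk sharing. Ju (2005) showed that, under aggregate risk, efficient and strategy-proof rules for two expected utility maximizers are dictatorial. For more agents, his impossibility theorem assumes individual rationality. Theorem 2 gives a full characterization for any number of agents without that assumption.

Section 2 describes the economy, and Section 3 defines dictatorial rules. Section 4 develops the characterization, Section 5 turns to risk sharing, and Section 6 relates the results to earlier work. Proofs are collected in Appendix A.

## 2 Setup

Let $N=\{1,\dots,n\}$, with $n\ge2$. Society owns one unit of a private good. Producing $y\in[0,1]$ units of the public good costs $c(y)$, where $c$ is convex, strictly increasing, and continuously differentiable, with $c(0)=0$ and $c(1)=1$. Write $w(y)=1-c(y)$.

An *allocation* is a vector $(x_1,\dots,x_n,y)\ge0$ with $y\le1$ and $\sum_i x_i\le w(y)$. Agent $i$'s *bundle* $(x_i,y)$ belongs to the compact convex set
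$$Z=\{(x,y):0\le y\le1,\ 0\le x\le w(y)\}.$$

A preference over $\mathbb R^2_+$ is *classical* if it is complete, transitive, continuous, strictly monotone, and strictly convex. It has a unique best bundle in $Z$, called its *ideal*, and this bundle satisfies $x=w(y)$.

The domain $\mathcal D$ is any set of classical preferences that contains all those represented by $u(x)+y$ with $u$ continuous, strictly increasing, and strictly concave. In particular, $\mathcal D$ may be the entire classical domain. A *rule* $\varphi$ assigns an allocation to each profile in $\mathcal D^N$.

## 3 Dictatorial rules

**Definition 1.** A rule is ***dictatorial*** if there is an agent $d$ who receives her ideal at every profile.

The dictator's ideal exhausts the resources. Hence it determines the allocation, and nobody else consumes the private good. There are exactly $n$ dictatorial rules.

## 4 Main characterization

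### 4.1 Basic axioms

**Efficiency.** At no profile is there an allocation that every agent weakly prefers, and some agent strictly prefers, to the selected one.

**Strategy-proofness.** At no profile can an agent obtain a strictly preferred bundle by reporting another preference in the domain.

### 4.2 Willingness to pay and regret

It is convenient to describe a preference by its marginal willingness to pay for the public good. Let $\mathcal M$ be the set of continuous, strictly increasing functions $m:\mathbb R_+\to\mathbb R_+$ with $m(0)=0$ and $m(1)>c'(0)$. For a *type* $m\in\mathcal M$, put
$$u_m(x)=\int_1^x\frac{d\xi}{m(\xi)},\qquad U_m(x,y)=u_m(x)+y .$$
The unique maximizer of $U_m$ on $Z$ is $z^*(m)=(w(y^*),y^*)$, where $y^*\in(0,1)$ solves $m(w(y^*))=c'(y^*)$.

Let $\mathcal M_0$ consist of the types with $u_m(0)>-\infty$. These represent preferences in $\mathcal D$. The remaining types are not classical, but a rule can be extended to them.

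**Lemma 1.** *Let $\varphi$ be efficient and strategy-proof. There is a map $\psi$ from $\mathcal M^N$ to allocations that agrees with $\varphi$ on $\mathcal M_0^N$ and has the following properties.*

*(i) At every profile, $\sum_i x_i=w(y)$ and $\sum_i m_i(x_i)\le c'(y)$, with equality in the latter if $y>0$.*

*(ii) No agent can raise $U_{m_i}$ by reporting another type in $\mathcal M$.*

Fix an agent and the types of the others. Let $z(m)$ be her bundle under $\psi$ when she reports $m$, and define her *regret* by
$$\operatorname{Reg}(m)=U_m(z^*(m))-U_m(z(m)).$$
A stronger taste for the public good cannot increase regret.

**Lemma 2.** *Suppose that $m_0\in\mathcal M\setminus\mathcal M_0$ receives a positive amount of the private good. If $m_1\in\mathcal M$ and $m_1\ge m_0$ pointwise, then $\operatorname{Reg}(m_1)\le\operatorname{Reg}(m_0)$.*

### 4.3 Staircases and localization

This subsection is purely combinatorial, and it is used again in Section 5.

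For a finite set $L$, a *box* in $(0,1)^L$ is a product $B=\prod_iB_i$ of nonempty open intervals. A *$\delta$-grid in $B$* is a finite product set $\prod_iG_i\subset B$ such that every point of $B_i$ is within $\delta$ of $G_i$. A set is *thick in $B$* if it contains a $\delta$-grid in $B$ for every $\delta>0$. It is *thin* if it is thick in no box. When $L=\emptyset$, the space is a single point and only the empty set is thin.

The next lemma follows from the theorem of Halpern and Läuchli (1966). It requires no measurability.

**Lemma 3.** *If $Q$ is thick in $B$ and $W$ is thin, then $Q\setminus W$ is thick in $B$. Consequently, a finite union of thin sets is thin.*

Given constants $a>0$ and $\kappa,\rho\ge1$, set $K=n+1$ and $\Lambda=4\kappa\rho$. For $r=1,2,\dots$, the $r$th *ramp* is the interval $[a\Lambda^{-r},2a\Lambda^{-r}]$. Its *phase* is the $k\in\{1,\dots,K\}$ with $k\equiv r\pmod K$. The *treads of phase $k$* are the components of $(0,\infty)$ that remain after the ramps of phase $k$ are removed.

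The *staircase* $\beta_k:\mathbb R_+\to\mathbb R_+$ is the continuous function that is affine on each ramp of phase $k$ and equals $a\Lambda^{-r}$ on the tread immediately to the right of such a ramp $r$. It is nondecreasing, with $\beta_k(0)=0$ and
$$0<\beta_k(x)\le x\qquad(x>0).$$

Suppose that each agent has one *base type*, together with *test types* indexed by $(k,\theta)\in\{1,\dots,K\}\times(0,1)$. A *test profile* gives each agent her base type or a test type. At each test profile, agent $i$ has a *size* $s_i\ge0$, which in the applications measures her private consumption. A profile is *$\eta$-shared* if at least two agents have size at least $\eta$. Consider four conditions.

- **(S1)** The profile of base types is $\eta$-shared for some $\eta>0$.
- **(S2)** At every test profile, some agent has size at least $a$.
- **(S3)** When an agent moves from one test type to another, her size changes by a factor of at most $\kappa$.
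- **(S4)** For every $\eta>0$, there is $\eta'>0$ with the following property. If, at a test profile, $j$ has her base type and both $j$ and another agent have size at least $\eta$, then giving $j$ any test type yields an $\eta'$-shared profile.

**Proposition 1.** *Under (S1)–(S4), there are a set $A\subset N$ with $|A|\ge2$, phases $k_i$ and treads $J_i$ of phase $k_i$ for $i\in A$, and a box $B\subset(0,1)^A$, with the following property. For every $\delta>0$, there are a $\delta$-grid $G$ in $B$ and fixed base or test types for the agents outside $A$ such that, whenever the agents in $A$ have types $(k_i,\theta_i)$ with $\theta\in G$,*
$$[s_i/\rho,\,s_i]\subset J_i\quad(i\in A),\qquad s_j<\delta\quad(j\notin A).$$

The box and the treads do not depend on $\delta$. Bystanders therefore vanish in the limit, while the incentive problem of the agents in $A$ stays fixed.

### 4.4 Budget balance on grids

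Below, $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly over the grid. The following lemma is an approximate form of the Groves characterization (Green and Laffont, 1977; Holmström, 1979), combined with Walker's (1980) alternating-sum test for budget balance.

**Lemma 4.** *Let $B\subset(0,1)^A$ be a box with $|A|\ge2$, and let $\sigma(\theta)=\sum_{i\in A}b_i\theta_i$ with all $b_i>0$. Let $F$ be continuously differentiable on the closure of $\sigma(B)$. Suppose that, for all small $\delta$, there are a $\delta$-grid $G$ in $B$ and functions $V_i:G\to\mathbb R$ such that*
$$\sum_{i\in A}V_i(\theta)=F(\sigma(\theta))+o(1),\tag{1}$$
$$V_i(\theta')-V_i(\theta)\ge b_i\Delta\,F'(\sigma(\theta))-o(1)|\Delta|\tag{2}$$
*whenever $\theta,\theta'$ are adjacent in direction $i$ and $\Delta=\theta_i'-\theta_i$. Then $F$ is a polynomial on some open subinterval of $\sigma(B)$.*

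We apply it to test types $m(x)=\alpha(x+\varepsilon\theta\beta_k(x))$. On a tread, such a type ranks bundles by $(x+b\theta)e^{\alpha y}$ for a constant $b>0$. This is the transferable-utility form of Bergstrom and Cornes (1983). With a linear cost, the resulting $F$ is an exponential function, which contradicts Lemma 4. For a general cost, a generic choice of $\alpha$ gives the same contradiction.

**Lemma 5.** *Let $\varphi$ be efficient and strategy-proof. At every profile in $\mathcal M_0^N$, exactly one agent consumes the private good, and she receives her ideal.*

### 4.5 Characterization of dictatorial rules

Lemma 5 allows the consumer to vary with the profile. However, the other agents still value the public good, and this fixes her identity.

**Theorem 1.** *A rule is efficient and strategy-proof if and only if it is dictatorial.*

Neither axiom can be dropped. A constant rule is strategy-proof, and a rule that alternates between two agents' ideals is efficient.

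## 5 Risk sharing

Now consider $\ell\ge2$ states, a common prior $\pi\gg0$, and a state-contingent endowment $\Omega\in\mathbb R^\ell_{++}$. An allocation gives bundles $x_i\in\mathbb R^\ell_+$ with $\sum_ix_i\le\Omega$. There is *aggregate risk* if $\Omega$ is not constant across states.

Let $\mathcal E$ be the set of preferences represented by $\sum_s\pi_su(x_s)$ with $u$ continuous, strictly increasing, and strictly concave. The two axioms are defined as before.

**Theorem 2.** *Suppose that there is aggregate risk and that the domain is a set of continuous, strictly monotone preferences containing $\mathcal E$. A rule is efficient and strategy-proof if and only if, at every profile, one agent receives $\Omega$, and no agent's report affects whether she is that agent.*

Aggregate risk is necessary. Without it, equal division is efficient and strategy-proof on $\mathcal E$.

## 6 Discussion

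### 6.1 Public goods

Moreno and Moscoso (2013) derive dictatorship from strategy-proofness on a domain that includes non-monotone preferences. On the monotone domain, Serizawa's (1996) cost-sharing rules are strategy-proof and non-dictatorial, so efficiency has an essential role in Theorem 1.

The quasi-linear theorems do not apply directly either, because a rule may place agents at or near zero consumption, where transferable utility fails. Proposition 1 handles this difficulty.

Theorem 1 concerns one private and one public good. Several goods of each kind, and costs with kinks, are not covered.

### 6.2 Exchange economies

Zhou (1991) proved dictatorship in two-agent exchange economies. Kato and Ohseto (2002) asked whether, with more agents, someone must always receive the whole endowment. Momi (2017) proved this for smooth homothetic preferences when there are at least as many goods as agents, and Momi (2020) studies the many-agent case on such domains.

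After a change of units that makes $\Omega$ non-constant, Theorem 2 gives the conclusion on the classical exchange domain. In view of Momi's work, we claim no priority for that consequence. The contribution of Theorem 2 is that the expected utility domain suffices. Its only homothetic members have constant relative risk aversion, so it does not contain Momi's domains. Our test preferences have linear risk tolerance on each tread, which gives the aggregation property of Wilson (1968).

## Appendix A. Proofs

### A.1 Proof of Lemma 1

Consider an efficient allocation at a profile in $\mathcal M_0^N$. Strict monotonicity gives $\sum_ix_i=w(y)$. The derivative of $u_m^{-1}$ at $u_m(x)$ is $m(x)$, including at $x=0$.

If $y>0$ and $\sum_im_i(x_i)<c'(y)$, we can lower $y$ slightly, compensate everyone, and keep a surplus. If $\sum_im_i(x_i)>c'(y)$, then some $x_i$ is positive, so $y<1$. We can then raise $y$ slightly, charge the agents with $x_i>0$ their willingness to pay, and keep a surplus. Both cases contradict efficiency, so (i) holds on $\mathcal M_0^N$.

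For $\nu\in\mathbb N$, let $m^\nu=m$ if $m\in\mathcal M_0$, and let $m^\nu(x)=m(x)+\sqrt x/\nu$ otherwise. Then $m^\nu\in\mathcal M_0$, and $m^\nu\to m$ uniformly on $[0,1]$. Fix a free ultrafilter on $\mathbb N$, and define $\psi(m_1,\dots,m_n)$ as the limit of $\varphi(m_1^\nu,\dots,m_n^\nu)$ along it. Property (i) passes to the limit.

For (ii), let an agent of type $m$ obtain $(x,y)$ by telling the truth and $(x',y')$ by another report. Before taking limits,
$$\int_{x'^{\nu}}^{x^\nu}\frac{d\xi}{m^\nu(\xi)}\ge y'^{\nu}-y^\nu\ge-1 .$$
If $m\in\mathcal M_0$, or if $x,x'>0$, the first inequality passes to the limit. If $m\notin\mathcal M_0$ and $x'=0$, then $U_m(x',y')=-\infty$ and there is nothing to prove.

The remaining case is $m\notin\mathcal M_0$ with $x=0<x'$. It would give $\int_t^{x'}d\xi/m(\xi)\le1$ for all $t\in(0,x')$, contrary to $u_m(0)=-\infty$. ∎

### A.2 Proof of Lemma 2

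For any type $m$, write $z(m)=(x,y)$ and $z^*(m)=(x^*,y^*)$. We first note that $x\le x^*$. If $y\ge y^*$, then $x\le w(y)\le x^*$. If $y<y^*$, then Lemma 1(i) gives $m(x)\le c'(y)\le c'(y^*)=m(x^*)$.

For $t\in[0,1]$, define $m_t\in\mathcal M$ by $1/m_t=(1-t)/m_0+t/m_1$, and index the associated objects by $t$. Then $U_t=U_0+th$ for $x>0$, where $h=u_{m_1}-u_{m_0}$ is a nonincreasing function of $x$. For $t<1$ we have $u_{m_t}(0)=-\infty$, so Lemma 1(ii) gives $x_t>0$. For $t<t'$,
$$U_{t'}(z_{t'})\ge U_{t'}(z_t)\ge U_t(z_t)+(t'-t)h(x_t^*),$$
$$U_{t'}(z^*_{t'})\le U_t(z_t^*)+(t'-t)h(x^*_{t'}).$$
Subtract, and sum over the partition of $[0,1]$ into $r$ equal parts. This yields
$$\operatorname{Reg}(m_1)-\operatorname{Reg}(m_0)\le\frac{h(x_1^*)-h(x_0^*)}{r}.$$
Let $r\to\infty$. ∎

### A.3 Proof of Lemma 3

The case $L=\emptyset$ is trivial. Let $T$ be the tree of finite binary sequences. A subset of $T$ is *$(h,r)$-dense* if, for some node $t$ of length $h$, every extension of $t$ of length $h+r$ has an extension in that subset. We use the following case of Theorem 1 of Halpern and Läuchli (1966).

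> For every finite nonempty $L$ and every $H\subset T^L$, either (a) for every $r$, the set $H$ contains a product of $(0,r)$-dense sets, or (b) there is $h$ such that, for every $r$, the set $T^L\setminus H$ contains a product of $(h,r)$-dense sets.

The dense sets may be taken finite, with all their elements extending the corresponding node $t$.

Associate with each $t\in T$ the open dyadic subinterval $B_i(t)$ of $B_i$. For each $\nu$, choose a grid $\prod_iG_i^\nu\subset Q$ fine enough that $G_i^\nu$ contains a point $g_i^\nu(t)\in B_i(t)$ for every $t$ of length at most $\nu$.

Since $T^L$ is countable, we may pass to a subsequence of $\nu$ along which, for each $(t_i)\in T^L$, the statement $(g_i^\nu(t_i))_i\in W$ is eventually true or eventually false. Let $H$ consist of the tuples for which it is eventually false.

Suppose that (b) holds. The same tuple $(t_i)$ of nodes of length $h$ serves for infinitely many $r$. For each such $r$ and large $\nu$, the maps $g_i^\nu$ send the finite product in (b) to a $2^{-r}$-grid in $\prod_iB_i(t_i)$ that is contained in $W$. This contradicts thinness.

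Thus (a) holds, and the same construction gives $2^{-r}$-grids in $B$ contained in $Q\setminus W$.

Finally, if a union of two thin sets were thick in a box, removing one of them would show that the other is thick there. ∎

### A.4 Proof of Proposition 1

For $L\subset N$, $k\in\{1,\dots,K\}^L$, and $\theta\in(0,1)^L$, let $(k,\theta)$ denote the profile in which each $i\in L$ has type $(k_i,\theta_i)$ and everyone else has her base type.

Choose $L$ maximal among the sets for which there are $k^0$ and $\eta_0>0$ such that
$$Q_0=\{\theta:(k^0,\theta)\text{ is }\eta_0\text{-shared}\}$$
is not thin. The empty set qualifies by (S1).

Next, choose $I\subset N\times\{1,\dots,K\}^L$ maximal among the sets for which there is $\eta>0$ such that
$$Q=\{\theta\in Q_0:s_i(k,\theta)\ge\eta\text{ for all }(i,k)\in I\}$$
is not thin. Again the empty set qualifies. Put
$$Q(\delta)=\{\theta\in Q:s_i(k,\theta)<\delta\text{ for all }(i,k)\notin I\}.$$
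By the maximality of $I$ and Lemma 3, $Q\setminus Q(\delta)$ is thin for every $\delta>0$. Hence $Q(\delta)$ is not thin.

Let $A(k)=\{i:(i,k)\in I\}$, $\mathcal K=\{k:|A(k)|\ge2\}$, and $\delta_0=\min\{\eta_0,\eta/\kappa,a\}$. For $\theta\in Q(\delta_0)$ and every $k$,
$$A(k)=\{i:s_i(k,\theta)\ge\delta_0\}.\tag{3}$$
In particular, $k^0\in\mathcal K$.

**Claim 1.** *If $k\in\mathcal K$, then $A(k)\subset L$.*

*Proof.* Suppose that $j\in A(k)\setminus L$. By (S4), giving $j$ the type $(1,\theta_j)$ produces an $\eta'$-shared profile for every $(\theta,\theta_j)\in Q\times(0,1)$. This set is not thin, contrary to the maximality of $L$. ∥

**Claim 2.** *For each $\theta\in Q(\delta_0)$, there is $k\in\mathcal K$ such that, for all $i\in A(k)$, the interval $[s_i(k,\theta)/\rho,\,s_i(k,\theta)]$ lies in a tread of phase $k_i$.*

*Proof.* Call $k\in\mathcal K$ *bad for $i$* if $i\in A(k)$ and this interval meets a ramp of phase $k_i$. In that case, $s_i(k,\theta)\le2a\rho/\Lambda=a/(2\kappa)$.

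By Claim 1, $i\in L$, so we may consider the line of $K$ vectors obtained from $k$ by varying $k_i$. By (S3), $i$'s size along this line lies in $[\eta/\kappa,\,a/2]$. By (S2), at each point of the line another agent has size at least $a$. Thus (3) shows that the entire line lies in $\mathcal K$.

By (S3), all of $i$'s intervals along the line lie in one interval whose endpoints have ratio at most $\kappa\rho$. Distinct ramps are separated by a ratio of at least $\Lambda/2=2\kappa\rho$. So at most one ramp is met, and only one point of the line is bad for $i$.

Distinct lines in direction $i$ are disjoint, so at most $|\mathcal K|/K$ vectors are bad for $i$. Since $n<K$, some vector in $\mathcal K$ is bad for nobody. ∥

Each tread in Claim 2 contains a point that is at least $\eta$, and there are finitely many such treads. Thus $Q(\delta_0)$ is a finite union of sets on each of which Claim 2 holds with the same $k$ and the same treads. By Lemma 3, one of these sets, $Q^*$, is thick in some box. By Lemma 3 again, $Q^*\cap Q(\delta)$ is thick in that same box for every $\delta$.

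Put $A=A(k)$, and let $B$ be the projection of the box on the coordinates in $A$. Take a $\delta$-grid contained in $Q^*\cap Q(\delta)$, and freeze its coordinates in $L\setminus A$. The resulting grid has the stated properties. ∎

### A.5 Proof of Lemma 4

Let $p=|A|$ and $H_i=V_i-F\circ\sigma$. Adjacent grid points satisfy $|\Delta|\le2\delta$. Apply (2) in both directions and use the uniform continuity of $F'$ to obtain
$$|H_i(\theta')-H_i(\theta)|\le o(1)|\Delta|.$$
Summing these inequalities shows that $H_i$ varies by $o(1)$ on every line of $G$ in direction $i$.

By (1), $\sum_iH_i=(1-p)F\circ\sigma+o(1)$. Take the alternating sum over the $2^p$ vertices of a rectangle in $G$. Each $H_i$ contributes $o(1)$, so the alternating sum of $F\circ\sigma$ is $o(1)$. Letting $\delta\to0$, we find that it vanishes on every rectangle with vertices in $B$.

Choose side lengths $h/b_i$. It follows that, on some open interval, the $p$th difference of $F$ with step $h$ vanishes for all small $h>0$. On a slightly smaller interval, every sufficiently fine mollification of $F$ therefore has zero $p$th derivative. There, $F$ is a uniform limit of polynomials of degree less than $p$, and so is itself such a polynomial. ∎

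### A.6 Proof of Lemma 5

For $\alpha>c'(0)$, the function $\Gamma(y)=c'(y)/\alpha-w(y)$ is continuous and strictly increasing, with $\Gamma(0)<0<\Gamma(1)$. Let $Y$ be its inverse. For $t\in(\Gamma(0),\Gamma(1))$, define
$$F_\alpha(t)=\max_{y\in[0,1]}(w(y)+t)e^{\alpha y}.$$
The derivative of the maximand is $\alpha e^{\alpha y}(t-\Gamma(y))$. So the unique maximizer is $Y(t)$, and $F_\alpha'(t)=e^{\alpha Y(t)}$.

**Claim 3.** *For all but countably many $\alpha$, the function $F_\alpha$ is not a polynomial on any open interval.*

*Proof.* Suppose that $F_\alpha$ equals a polynomial $P$ on an interval. With $t=\Gamma(y)$,
$$e^{\alpha y}=P'(t),\qquad w(y)=\frac{P(t)}{P'(t)}-t .$$
Since $P'$ is strictly increasing on that interval, $t$ is a real-analytic function of $y$ on some interval $O$ with rational endpoints.

In the field of real meromorphic functions on $O$, both $e^{\alpha y}$ and $w$ belong to $\mathbb R(t)$, which has transcendence degree one over $\mathbb R$. Since $w$ is not constant, $e^{\alpha y}$ is algebraic over $\mathbb R(w)$.

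If $\alpha$ and $\alpha'$ yield the same $O$, then $e^{\alpha y}$ and $e^{\alpha'y}$ are algebraically dependent. This forces $\alpha/\alpha'$ to be rational, because exponentials with distinct exponents are linearly independent. There are countably many intervals $O$, and the claim follows. ∥

Suppose that two agents consume the private good at $(m_1^0,\dots,m_n^0)\in\mathcal M_0^N$. Take these as the base types, and let $y_j^*$ be the level of the public good in $j$'s ideal. Choose $\alpha$ as in Claim 3, and then $\varepsilon\in(0,1)$, such that
$$c'(0)<\alpha,\qquad \alpha(1+\varepsilon)\le\min_j\frac{c'(y_j^*)}{w(y_j^*)},\qquad \varepsilon<\Gamma(1).$$
This is possible because the minimum exceeds $c'(0)$. Put
$$\mu(t)=n\max\{2\alpha t,\,m_1^0(t),\dots,m_n^0(t)\}.$$
Since $\mu(t)\to0$ as $t\to0$, and $c'(1)>0$, we can choose $a>0$ such that $w(y)\le na$ implies $y>0$ and $c'(y)>\mu(a)$.

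Construct the staircases with this $a$, with $\kappa=e^{2\alpha}$, and with $\rho=1$. The test types are
$$m_{k,\theta}(x)=\alpha\big(x+\varepsilon\theta\beta_k(x)\big).$$
They satisfy $\alpha x\le m_{k,\theta}(x)\le\alpha(1+\varepsilon)x$ and belong to $\mathcal M\setminus\mathcal M_0$. An agent's size is her private consumption under $\psi$.

**Claim 4.** *Conditions (S1)–(S4) hold.*

*Proof.* (S1) is our supposition. If all sizes were below $a$, then $w(y)\le na$. Hence $y>0$ and $\sum_im_i(x_i)\le\mu(a)<c'(y)$, contrary to Lemma 1(i). This proves (S2).

Suppose that a test type $m$ receives $x$ and could obtain $x'>x$ by another report. Lemma 1(ii) gives $\int_x^{x'}d\xi/m(\xi)\le1$. Since $m(\xi)\le2\alpha\xi$,
$$x'\le\kappa x.\tag{4}$$
This proves (S3).

For (S4), start at a test profile where $j$ has her base type and both she and another agent have size at least $\eta$. Give $j$ a test type $m$. Let $(x,y)$ be her new bundle, and let $q=w(y)-x$ be the others' total consumption. By (4), $x\ge\eta/\kappa$. It suffices to bound $q$ away from zero, uniformly over all such choices.

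Write $z^*(m)=(x^*,y^*)$. Concavity of $w$ gives $x^*\le x+q-c'(y)(y^*-y)$. Concavity of $u_m$ then gives
$$\operatorname{Reg}(m)\le\frac{q+(m(x)-c'(y))(y^*-y)}{m(x)}\le\frac{\kappa\,(q+\mu(q))}{\alpha\eta}.\tag{5}$$
For the last step, Lemma 1(i) yields $|m(x)-c'(y)|\le\mu(q)$ if $y>0$. If $y=0$, the product in the numerator is nonpositive.

Define $\bar m_j(\xi)=\max\{m_j^0(\xi),\,\alpha(1+\varepsilon)\xi\}$. This type belongs to $\mathcal M_0$ and dominates every test type. By the choice of $\alpha$ and $\varepsilon$, it has the same ideal $z_j^*$ as $m_j^0$.

Suppose that $q\to0$ along a sequence of choices, in which we may keep $j$ fixed. By (5) and Lemma 2, $\operatorname{Reg}(\bar m_j)\to0$. Since $U_{\bar m_j}$ is continuous and has a unique maximizer on the compact set $Z$, we get $z(\bar m_j)\to z_j^*$.

The base type can report $\bar m_j$, so $\operatorname{Reg}(m_j^0)\to0$ and likewise $z(m_j^0)\to z_j^*$. The others' total consumption at the starting profile therefore tends to zero. But it is at least $\eta$, a contradiction. ∥

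Apply Proposition 1. Let $b_i>0$ be the value of $\varepsilon\beta_{k_i}$ on $J_i$. Since $b_i\le\varepsilon x_i$ on the grids, we have $\sum_{i\in A}b_i\le\varepsilon$. Thus $\sigma(\theta)=\sum_{i\in A}b_i\theta_i$ takes its values in $[0,\varepsilon]\subset(\Gamma(0),\Gamma(1))$.

On the grid $G$,
$$\sum_{i\in A}x_i=w(y)+o(1),\qquad \sum_{i\in N}m_i(x_i)=\alpha\big(w(y)+\sigma(\theta)\big)+o(1).$$
Since $\alpha>c'(0)$, Lemma 1(i) rules out $y=0$ for small $\delta$. It therefore gives $\Gamma(y)=\sigma(\theta)+o(1)$, and hence
$$y(\theta)=Y(\sigma(\theta))+o(1).\tag{6}$$

On $J_i\times[0,1]$, type $(k_i,\theta_i)$ ranks bundles by $(x+b_i\theta_i)e^{\alpha y}$. Define
$$V_i(\theta)=(x_i(\theta)+b_i\theta_i)e^{\alpha y(\theta)}.$$
By (6), condition (1) holds with $F=F_\alpha$. If $\theta'$ differs from $\theta$ by $\Delta$ in coordinate $i$, then Lemma 1(ii) gives
$$V_i(\theta')\ge(x_i(\theta)+b_i\theta_i')e^{\alpha y(\theta)}=V_i(\theta)+b_i\Delta\,e^{\alpha y(\theta)}.$$
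By (6), this is condition (2). Lemma 4 now contradicts Claim 3.

Hence at most one agent consumes the private good. Lemma 1(i) excludes $y=1$, so exactly one does, and she consumes $w(y)$. It also excludes $y=0$, since her type satisfies $m(1)>c'(0)$. Thus $m(w(y))=c'(y)$, and she receives her ideal. ∎

### A.7 Proof of Theorem 1

A dictatorial rule is clearly strategy-proof. It is efficient because every other allocation makes the dictator worse off.

Conversely, let $\varphi$ satisfy the two axioms. Call the agent in Lemma 5 the *consumer*.

**Claim 5.** *On $\mathcal M_0^N$, an agent's report does not affect whether she is the consumer.*

*Proof.* Fix the others' types. Join two of her types by $1/m_t=(1-t)/m_0+t/m_1$, a path in $\mathcal M_0$. Let $V(t)$ be her utility under the rule, and let $V^*(t)$ be her utility at her ideal. By strategy-proofness, $V(t)$ is her maximum utility over the bundles she can obtain. Thus both functions are suprema of affine functions of $t$ with bounded slopes, and both are continuous.

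If she is the consumer, then $V(t)=V^*(t)$. Otherwise, $V(t)\le U_{m_t}(0,1)$. Since $U_{m_t}(0,1)<V^*(t)$, these conditions define disjoint closed sets covering $[0,1]$. One of them must be empty. ∥

For $y\in(0,1)$, let $\mathcal M_0(y)$ be the set of types in $\mathcal M_0$ whose ideal is $(w(y),y)$. We use the following richness property:

> (R) If $0\le\xi<\xi'$ and $\xi<w(y)$, then some $m\in\mathcal M_0(y)$ satisfies $u_m(\xi')-u_m(\xi)>1$.

To see this, choose $\xi''$ strictly between $\xi$ and $\min\{\xi',w(y)\}$. Let $m(x)=\gamma\sqrt x$ on $[0,\xi'']$, with $\gamma>0$ small. Extend $m$ continuously and strictly increasingly so that $m(w(y))=c'(y)$.

Fix distinct $y_1,\dots,y_n\in(0,1)$. On $\prod_j\mathcal M_0(y_j)$, the level of the public good identifies the consumer. A non-consumer remains one after changing her report, by Claim 5. She therefore cannot change the level of the public good, by strategy-proofness and strict monotonicity. It follows that the consumer is the same agent $d$ throughout this product. By Claim 5, $d$ remains the consumer when she reports any type in $\mathcal M_0$.

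**Claim 6.** *Let $E\subset N\setminus\{d\}$. Suppose that the agents in $E$ have arbitrary preferences in $\mathcal D$, each $j\notin E\cup\{d\}$ has a type in $\mathcal M_0(y_j)$, and $d$ has a type in $\mathcal M_0$. Then $d$ receives her ideal.*

*Proof.* We have proved the case $E=\emptyset$. Assume the claim for $E$, take $j\notin E\cup\{d\}$, and fix admissible reports for everyone except $j$ and $d$.

Let $d$ have a type in $\mathcal M_0(y)$. Every type in $\mathcal M_0(y_j)$ then gives $j$ the bundle $(0,y)$. If some report gave her a positive amount of the private good, (R) would supply a type in $\mathcal M_0(y_j)$ that gains by making that report. So every report gives her zero. By strategy-proofness and strict monotonicity, every report also yields the level $y$.

Now fix an arbitrary preference for $j$. Each type of $d$ in $\mathcal M_0(y)$ receives a bundle $(\chi(y),y)$. By strategy-proofness, $\chi(y)$ is independent of the particular type, and $\chi$ is strictly decreasing.

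Suppose that $\chi(y)<w(y)$, and take $y'\in(0,y)$. By (R), some type in $\mathcal M_0(y)$ strictly prefers $(\chi(y'),y')$ to $(\chi(y),y)$, contrary to strategy-proofness. Hence $\chi=w$, and the claim holds for $E\cup\{j\}$. ∥

Take $E=N\setminus\{d\}$. Whatever the others report, $d$ can obtain $(w(y),y)$ for every $y\in(0,1)$. By strategy-proofness and continuity of her preference, she receives her ideal at every profile in $\mathcal D^N$. ∎

### A.8 Proof of Theorem 2

The stated rules are efficient by strict monotonicity. They are strategy-proof because no agent can affect her own bundle.

Conversely, consider an efficient and strategy-proof rule. It always distributes all of $\Omega$, and an agent who can obtain $\Omega$ by some report obtains it by every report. So it suffices to exclude a profile at which nobody receives $\Omega$. Suppose that there is one, and take its preferences as the base types.

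Write $|x|=\max_s|x_s|$, let the size of $i$ be $|x_i|$, and put $\underline\pi=\min_s\pi_s$. Construct the staircases with
$$a=\frac{|\Omega|}n,\qquad \kappa=\frac2{\underline\pi^2},\qquad \rho=\frac{8\max_s\Omega_s}{\min_s\Omega_s}.$$
The test type $(k,\theta)$ is the preference in $\mathcal E$ with utility index
$$u(z)=\int_0^z\big(\xi+\theta\beta_k(\xi)\big)^{-1/2}\,d\xi .$$
Its expected utility at $x$ lies between $\underline\pi\sqrt{2|x|}$ and $2\sqrt{|x|}$. Consequently, if it weakly prefers $x$ to $x'$, then $|x'|\le\kappa|x|$. This gives (S3). Conditions (S1) and (S2) hold because all of $\Omega$ is distributed.

For (S4), $j$'s starting bundle lies in the compact set
$$C=\{x:0\le x\le\Omega,\ |\Omega-x|\ge\eta\}.$$
By continuity and strict monotonicity, there is $q>0$ such that her base type strictly prefers every feasible $x$ with $|\Omega-x|<q$ to every bundle in $C$. After her report changes, strategy-proofness thus leaves some other agent with size at least $q/n$. Her own size is at least $\eta/\kappa$. This proves (S4).

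Apply Proposition 1 and consider a point of the grid. Put $\hat\Omega=\sum_{i\in A}x_i$. Then $|\Omega-\hat\Omega|\le n\delta$, so $\Omega/2\le\hat\Omega\le\Omega$ for small $\delta$.

Each $x_i$ with $i\in A$ is nonzero, and in fact strictly positive. Otherwise, $i$ could take $t$ units in a state where she has nothing from another member of $A$, and repay a sufficiently large fixed multiple of $t$ in a state where she has something. Her gain is of order $\sqrt t$ and her loss is of order $t$, so both agents benefit for small $t$.

Efficiency therefore equates marginal rates of substitution within $A$. Writing $g_i(z)=z+\theta_i\beta_{k_i}(z)$ and $X_s=\sum_{i\in A}g_i(x_{is})$, we obtain
$$g_i(x_{is})=\lambda_iX_s,\qquad \lambda_i>0,\qquad \sum_{i\in A}\lambda_i=1 .$$
Since $z\le g_i(z)\le2z$, it follows that $\lambda_i\Omega_s/4\le x_{is}\le2\lambda_i\Omega_s$. Thus every coordinate of $x_i$ lies in $[\,|x_i|/\rho,\,|x_i|\,]\subset J_i$.

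Let $b_i$ be the value of $\beta_{k_i}$ on $J_i$, and let $\sigma(\theta)=\sum_{i\in A}b_i\theta_i$. With $\mathbf 1=(1,\dots,1)$, we have
$$x_i+b_i\theta_i\mathbf 1=\lambda_iX,\qquad X=\hat\Omega+\sigma(\theta)\mathbf 1 .$$
On $J_i^\ell$, type $(k_i,\theta_i)$ ranks bundles by $v(x+b_i\theta_i\mathbf 1)$, where $v(x)=\big(\sum_s\pi_s\sqrt{x_s}\big)^2$ is homogeneous of degree one. Define
$$V_i(\theta)=v(\lambda_iX),\qquad F(t)=v(\Omega+t\mathbf 1).$$
Then $\sum_{i\in A}V_i=v(X)=F(\sigma(\theta))+o(1)$, which is (1). Strategy-proofness and Taylor's theorem give
$$V_i(\theta')\ge v(\lambda_iX+b_i\Delta\mathbf 1)=V_i(\theta)+b_i\Delta\,\nabla v(X)\cdot\mathbf 1+O(\Delta^2).$$
The remainder is uniform because all coordinates involved lie between $\inf J_i>0$ and $|\Omega|+b_i$. Since $\nabla v(X)\cdot\mathbf 1=F'(\sigma(\theta))+o(1)$ and $|\Delta|\le2\delta$, condition (2) follows.

By Lemma 4, $F$ is a polynomial on an interval. Being analytic on $(-\min_s\Omega_s,\infty)$, it equals that polynomial throughout. However,
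$$F'(t)=\Big(\sum_s\pi_s\sqrt{\Omega_s+t}\Big)\Big(\sum_s\frac{\pi_s}{\sqrt{\Omega_s+t}}\Big).$$
As $t\downarrow-\min_s\Omega_s$, the second factor diverges. The first has a positive limit because there is aggregate risk. So $F'$ is unbounded on a bounded interval, a contradiction. ∎
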